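# A short proof of the quantitative Alexandrov theorem for capillary hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Zhang proved that a capillary hypersurface in a half-space of $\mathbb R^{n+1}$ whose mean curvature is $\varepsilon$-close to a constant in $L^n$ lies within distance $C\varepsilon^{1/(n+2)^2}$ of a union of spherical caps and spheres. We give a short, self-contained proof that uses only the area formula and the divergence theorem. It treats all dimensions and contact angles together, and it improves the exponent to $1/(2n+1)$.

## 1. Introduction

Fix $n\ge1$ and $\theta\in(0,\pi)$. Put $a=\cos\theta$, $e=e_{n+1}$ and $U=\{x\in\mathbb R^{n+1}:x\cdot e>0\}$. Balls are open, and $|\cdot|$ also denotes volume or area.

Let $\Omega\subset U$ be a bounded open set, possibly disconnected. We assume that $\Sigma=\overline{\partial\Omega\cap U}$ is a *$\theta$-capillary hypersurface*. This means that $\Sigma$ is a compact embedded $C^2$ hypersurface with $\partial\Sigma=\Sigma\cap\partial U$, that $\Omega$ lies on one side of it, and that the outer unit normal $\nu$ satisfies
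$$\nu\cdot e=a\quad\text{on }\partial\Sigma .$$
The mean curvature is $H=\kappa_1+\dots+\kappa_n$, so $H=n$ on the unit sphere.

Let $W=B_1(-ae)$, and let $G(\xi)=\inf\{r>0:\xi\in rW\}$ be its gauge. For horizontal $\xi$ we have $G(\xi)=|\xi|/\sin\theta$. The set
$$S_R(o)=(o+R\,\partial W)\cap\overline U$$
is a spherical cap with contact angle $\theta$ if $o\cdot e=0$. It is a whole sphere if $o\cdot e\ge(1+a)R$.

**Theorem.** *For every $C_0\ge1$ there are $\delta,C>0$, depending only on $n,\theta,C_0$, with the following property. Suppose that $\lambda>0$ and*
$$|\Sigma|\le C_0,\qquad |\Omega|\ge C_0^{-1},\qquad \varepsilon:=\|H-\lambda\|_{L^n(\Sigma)}\le\delta .$$
*Put $R=n/\lambda$ and $\eta=\varepsilon^{1/(2n+1)}$. Then $C^{-1}\le R\le C$, and there are points $o_1,\dots,o_N\in\overline\Omega$, with $1\le N\le C$, such that:*

**(a)** *For each $i$, either $o_i\cdot e=0$ or $o_i\cdot e\ge(1+a)R$.*

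**(b)** *The Hausdorff distance between $\Sigma$ and $\bigcup_iS_R(o_i)$ is at most $C\eta$.*

**(c)** *Let $i\ne j$. If $\theta<\pi/2$ and $o_i\cdot e=o_j\cdot e=0$, then $G(o_i-o_j)\ge2R-C\eta$. In all other cases $|o_i-o_j|\ge2R-C\eta$.*

### Previous results

The case $\varepsilon=0$ is Wente's capillary version [W] of Alexandrov's theorem. For closed hypersurfaces, quantitative closeness to a union of spheres was proved by Ciraolo and Maggi [CM] for a $C^0$ deficit. Julin and Niinikoski [JN] treated the $L^n$ deficit, with exponent $(n+2)^{-3}$. Poggesi [P] treated an $L^1$-type deficit, with weaker notions of closeness and with constants depending on the diameter and on a lower bound for $H$. According to the recent account in [GP], sharp rates are not known when several bubbles are allowed.

The capillary result is due to Jia and Zhang [JZ, Theorem 1.1], and theirs is the only earlier proof I know. They write $F_\theta^o$ for $G$, and they assume $P(\Omega)\le C_0$, which implies $|\Sigma|\le C_0$. Their conclusion has $\eta'=\varepsilon^{1/(n+2)^2}$ in place of $\eta$. In place of (a) they obtain
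$$o_i\cdot e\le C\eta'\qquad\text{or}\qquad o_i\cdot e\ge(1+a)R-C\eta',$$
and the first alternative replaces the condition $o_i\cdot e=0$ in (c).

The theorem above contains theirs. Indeed, $\eta\le\eta'$ for $\varepsilon\le1$. Moreover $R\ge C^{-1}$, so for small $\delta$ our centres satisfy their first alternative exactly when $o_i\cdot e=0$.

### What is new

The main contribution is the simpler proof. The better exponent is a by-product, and I do not claim that it is sharp. Two short lemmas replace most of the argument of [JZ].

* **Lemma 2** says that the normal segments meeting a ball of radius $r$ start from a subset of $\Sigma$ of area at least $cr^n-C\varepsilon^n$. Together with a rescaling, it replaces the capillary Michael–Simon and Topping inequalities, the differential inequality for the density, and the reflection argument that bounds $\lambda$.
* **Lemma 5** says that a ray from an approximate centre that stays in the half-space for a fixed short time is close to $\Sigma$ at time $R$. This gives the heights of the centres, their separation, and one half of the Hausdorff estimate. It replaces the volume estimates for Minkowski sums and lenses, and the case analysis with incomplete beta functions.

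The other ingredients are known ideas, and all are proved below. The normal map argument is that of Montiel and Ros [MR], in the capillary form of Jia, Wang, Xia and Zhang [JWXZ1, JWXZ2]. The shifted distance $u$ is from [XZ]. For the capillary Minkowski formula see [AS, JWXZ2]. Lemmas 3 and 4 are streamlined versions of steps in [JN] and [JZ]. Bounding area from below by a covering argument, as in Lemma 2, is in the spirit of the Alexandrov–Bakelman–Pucci method; compare [B].

### Conventions

Positive constants $c,C$ depend only on $n,\theta,C_0$ and may change from line to line. We write $O(\eta)$ for a scalar or vector of size at most $C\eta$. We decrease $\delta\le1$ finitely many times.

The deficit $\varepsilon$ is invariant under dilations. **We dilate by $1/R$**, keeping the names $\Omega$ and $\Sigma$. With $h=|H-n|$, the hypotheses become
$$\|h\|_{L^n(\Sigma)}=\varepsilon,\qquad |\Sigma|\le C_0R^{-n},\qquad|\Omega|\ge C_0^{-1}R^{-n-1}.\tag{1}$$
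It suffices to show that $c\le R\le C$ and to prove (a)–(c) with radius $1$.

## 2. The normal map

Put $m=1-|a|>0$. Since $W$ is convex and $B_m(0)\subset W\subset B_2(0)$, the gauge $G$ is subadditive and $|\xi|/2\le G(\xi)\le|\xi|/m$. In particular $G$ is Lipschitz. Define
$$u(y)=\min_{x\in\Sigma}G(x-y).$$
For $y\notin\Sigma$, this is the largest $r$ such that the ball $y+rW=B_r(y-rae)$ misses $\Sigma$.

A connected subset of $U$ that misses $\Sigma$ lies either in $\Omega$ or in $U\setminus\overline\Omega$. This fact and subadditivity give, for $y\in\Omega$ and all $z$,
$$(y+u(y)W)\cap U\subset\Omega,\qquad u(z)\ge u(y)-G(z-y).\tag{2}$$
Consequently $(y+u(y)W)\cap\overline U\subset\overline\Omega$ as well.

For $x\in\Sigma$ and $t\in\mathbb R$ put
$$\nu_\theta=\nu-ae\in\partial W,\qquad F=\nu_\theta\cdot\nu=1-a\,\nu\cdot e\in[m,2],\qquad\zeta(x,t)=x-t\nu_\theta(x).$$
With the convention $B_0=\emptyset$, let
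$$Z=\big\{(x,t)\in(\Sigma\cap U)\times\mathbb R:\ \zeta(x,t)\in U,\ \ B_{|t|}(x-t\nu(x))\cap\Sigma=\emptyset\big\}.$$
This set is locally closed, hence $\sigma$-compact. We allow both signs of $t$ so that $\zeta$ covers the outside of $\Omega$ too.

**Lemma 1.**

1. *Let $(x,t)\in Z$ and $y=\zeta(x,t)$. Then $m|t|\le\operatorname{dist}(y,\Sigma)$, and $(x,s)\in Z$ for all $s$ between $0$ and $t$. Moreover, $y\in\Omega$ if and only if $t>0$, and in that case $u(y)=t$.*
2. *$\zeta(Z)=U$.*
3. *For every Borel set $E\subset U$,*
$$|E|\le\iint_{Z\cap\zeta^{-1}(E)}F\,\big((1-t)_++|t|h\big)^n\,dt\,d\mathcal H^n(x).\tag{3}$$

*Proof.* 1. The case $t=0$ is trivial. Otherwise the ball $B=B_{|t|}(x-t\nu(x))$ equals $y+tW$, so it contains $B_{m|t|}(y)$. This gives the first claim. The second holds because the tangent balls on one side of $\Sigma$ at $x$ are nested and $U$ is convex.

The convex set $B\cap U$ misses $\Sigma$ and contains $y$. Looking near $x$, we see that it lies in $\Omega$ if $t>0$ and outside $\Omega$ if $t<0$. If $t>0$, then $u(y)=t$ because $x\in\partial B$.

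2. Points of $\Sigma\cap U$ are covered with $t=0$. Let $y\in\Omega$ and $t=u(y)$. The ball $B=y+tW$ touches $\Sigma$ at a point $x=y+t(\omega-ae)$, where $\omega$ is the outer unit normal of $B$ at $x$.

Suppose that $x\in\partial U$. Then $\omega\cdot e=a-(y\cdot e)/t<\cos\theta$. The tangent cones of $B\cap U$ and of $\Omega$ at $x$ are wedges with opening angles $\arccos(\omega\cdot e)>\theta$ and $\theta$, respectively. This contradicts $B\cap U\subset\Omega$. Hence $x\in U$, and $B$ is tangent to $\Sigma$ from inside at $x$. So $\omega=\nu(x)$, $(x,t)\in Z$ and $y=\zeta(x,t)$.

For $y\in U\setminus\overline\Omega$, apply the same argument to $U\setminus\overline\Omega$. This set has outer normal $-\nu$ and contact angle $\pi-\theta$. Thus $W$ and $\nu_\theta$ are replaced by $-W$ and $-\nu_\theta$, which only changes the sign of $t$.

3. If $(x,t)\in Z$, the tangent ball gives $1-t\kappa_i(x)\ge0$ for all $i$. The differential of the $C^1$ map $\zeta$ multiplies the $i$-th principal direction by $1-t\kappa_i$, and $\partial_t\zeta\cdot\nu=-F$. By the arithmetic–geometric mean inequality, its Jacobian on $Z$ is
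$$F\prod_i(1-t\kappa_i)\le F\,(1-tH/n)^n\le F\,\big((1-t)_++|t|h\big)^n .$$
Now use part 2 and the area formula. ∎

## 3. A priori bounds

Let $L=\sup_\Omega u$. By (2), $\Omega$ contains a half-ball of radius $m\,u(y)$ at each $y\in\Omega$, so $L^{n+1}\le C|\Omega|$. Take $E=\Omega$ in (3). Only $0<t\le L$ occurs, so
$$|\Omega|\le C|\Sigma|+CL^{n+1}\varepsilon^n\le C|\Sigma|+C\varepsilon^n|\Omega| .$$
For small $\delta$ this gives $|\Omega|\le C|\Sigma|$. By (1) we get $R\ge c$, and then
$$|\Sigma|\le C,\qquad|\Omega|\le C,\qquad L\le C.\tag{4}$$
In particular $\operatorname{dist}(z,\Sigma)\le2L\le C$ for all $z\in\overline\Omega$.

**Lemma 2.** *For $z\in\overline\Omega$ and $0<r\le1$, let $A(z,r)$ be the set of $x\in\Sigma$ for which some $t$ satisfies $(x,t)\in Z$ and $\zeta(x,t)\in B_r(z)$. Then*
$$|A(z,r)|\ge cr^n-C\varepsilon^n,$$
*and every $x\in A(z,r)$ satisfies $|x-z|\le C\big(r+\operatorname{dist}(z,\Sigma)\big)$.*

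*Proof.* The set $A=A(z,r)$ is $\sigma$-compact, hence measurable. For $(x,t)$ as in the statement, Lemma 1 gives
$$m|t|\le r+\operatorname{dist}(z,\Sigma)\le C.$$
Since $|x-z|\le2|t|+r$, the second claim follows.

Each line $t\mapsto\zeta(x,t)$ has speed at least $m$, so it spends time at most $2r/m$ in $B_r(z)$. Hence (3) gives
$$cr^{n+1}\le|B_r(z)\cap U|\le Cr\int_A(1+h^n)\le Cr\,\big(|A|+\varepsilon^n\big).\qquad∎$$

Take $r=1$. For small $\delta$ we obtain a constant $C_1$ such that
$$|\Sigma\cap B_{C_1}(z)|\ge c\qquad\text{for all }z\in\overline\Omega .$$
In particular $|\Sigma|\ge c$, so $R\le C$ by (1). Also, a connected component of $\overline\Omega$ of diameter $d$ contains at least $d/(2C_1)$ points at mutual distances at least $2C_1$. The balls of radius $C_1$ about these points are disjoint, so (4) shows that
$$\text{every component of }\overline\Omega\text{ has diameter at most }C.\tag{5}$$

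## 4. Most normal segments are long

From now on, $\eta$ is any sufficiently small positive number with $\varepsilon\le\eta^{2n+1}$. The required smallness depends only on $n,\theta,C_0$.

Call $x\in\Sigma$ *good* if $(x,1-\eta)\in Z$, and let $\Sigma_{\rm bad}$ be the set of all other points of $\Sigma$. Put
$$K_s=\{y\in\Omega:u(y)\ge1-s\},\qquad K=K_\eta .$$
The points of $K$ are the approximate centres. By Lemma 1, $\zeta(x,1-\eta)\in K$ for every good $x$.

**Lemma 3.** *We have $|\Sigma_{\rm bad}|\le C\eta^n$, and $|K_s|\le Cs^{n+1}$ for all $s\ge\eta$.*

*Proof.* We begin with the Minkowski formula. On each of the finitely many components of $\overline\Omega$, put $q(x)=x-p$, where $p$ is a lowest point of that component. Then $|q|\le C$ by (5), and $q\cdot e=0$ on $\overline\Omega\cap\partial U$.

The vector field $X=Fq-(q\cdot\nu)\nu_\theta$ is tangent to $\Sigma$. On $\partial\Sigma$ we have $q\cdot e=\nu_\theta\cdot e=0$, so there $X$ is horizontal and therefore tangent to $\partial\Sigma$. Let $\mathrm{II}$ be the second fundamental form, and let $\top$ denote the tangential part. Then
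$$\nabla^\Sigma F\cdot q=-a\,\mathrm{II}(q^\top,e^\top)=\nabla^\Sigma(q\cdot\nu)\cdot\nu_\theta ,$$
so $\operatorname{div}_\Sigma X=nF-H\,q\cdot\nu$. The divergence theorem for $X$ on $\Sigma$ and for $q$ on $\Omega$ gives
$$n\int_\Sigma F=\int_\Sigma H\,q\cdot\nu,\qquad(n+1)|\Omega|=\int_\Sigma q\cdot\nu .$$
By Hölder's inequality and (4), $\int_\Sigma h\le C\varepsilon$. Hence
$$\frac1{n+1}\int_\Sigma F\le|\Omega|+C\varepsilon.\tag{6}$$

For $0<t\le L$ we have $((1-t)_++th)^n\le(1-t)_+^n+C(h+h^n)$. So for Borel sets $E\subset\Omega$, (3) and (4) give
$$|E|\le\iint_{Z\cap\zeta^{-1}(E)}F\,(1-t)_+^n\,dt\,d\mathcal H^n(x)+C\varepsilon .$$
For $E=K_s$, only $t\ge1-s$ occurs. Thus $|K_s|\le Cs^{n+1}+C\varepsilon\le Cs^{n+1}$.

For $E=\Omega$, only $t>0$ occurs, and over $\Sigma_{\rm bad}$ only $t<1-\eta$ occurs, by Lemma 1. Thus
$$|\Omega|\le\frac1{n+1}\int_\Sigma F-\frac{\eta^{n+1}}{n+1}\int_{\Sigma_{\rm bad}}F+C\varepsilon .$$
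With (6) and $F\ge m$, this gives $\eta^{n+1}|\Sigma_{\rm bad}|\le C\varepsilon\le C\eta^{2n+1}$. ∎

If $C_2$ is a large enough constant, Lemmas 2 and 3 give $|A(z,C_2\eta)|>|\Sigma_{\rm bad}|$ for every $z\in\overline\Omega$. So $A(z,C_2\eta)$ contains a good point, and we obtain:

> **(∗)** For every $z\in\overline\Omega$ there is $(x,t)\in Z$ such that $x$ is good and $\zeta(x,t)=z+O(\eta)$. If $z\in\Sigma$, then also $x=z+O(\eta)$.

## 5. The approximate centres

**Lemma 4.** *There are constants $N_0\geq 1$ and $\rho\in(0,\frac1{10}]$, depending only on $n,\theta,C_0$, such that*
$$k,k'\in K,\quad|k-k'|<5\rho\quad\Longrightarrow\quad|k-k'|\le2N_0\eta.\tag{7}$$
*Moreover, there are $k_1,\dots,k_N\in K$, with $1\le N\le N_0$ and mutual distances at least $5\rho$, such that every point of $K$ is within $2N_0\eta$ of one of them.*

*Proof.* Let $\eta\le s\le\frac12$, and consider points of $K_s$ at mutual distances at least $s$. The upper half-balls of radius $ms/2$ about them are disjoint, and they lie in $K_{2s}$ by (2). By Lemma 3, the number of such points is at most a constant $N_0\ge1$, independent of $s$. Put $\rho=m/(10N_0)$.

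Let $k,k'\in K$ with $D=|k-k'|<5\rho$. Put $r=1-\eta$, and let $y=(1-\sigma)k+\sigma k'$ with $0\le\sigma\le1$. Put $t=u(y)$, and choose $x\in\Sigma$ with $G(x-y)=t$, that is, $|x+tae-y|=t$.

The balls $k+rW$ and $k'+rW$ miss $\Sigma$, so the point $\tilde x=x+rae$ has distance at least $r$ from both $k$ and $k'$. Hence
$$|\tilde x-y|^2=(1-\sigma)|\tilde x-k|^2+\sigma|\tilde x-k'|^2-\sigma(1-\sigma)D^2\ge r^2-\tfrac14D^2\ge(r-D^2)^2 .$$
If $t<r$, it follows that $r-D^2\le|\tilde x-y|\le t+|a|(r-t)$, so $r-t\le D^2/m$. Thus on the whole segment $[k,k']$ we have
$$u\ge1-s,\qquad\text{where } s=\eta+D^2/m\le\tfrac12 .$$
In particular the segment misses $\Sigma$, so it lies in $\Omega$ and hence in $K_s$. It contains more than $D/s$ points at mutual distances at least $s$. Therefore
$$D\le N_0s=N_0\eta+N_0D^2/m\le N_0\eta+D/2,$$
which proves (7).

Good points exist by (∗), so $K\ne\emptyset$. Let $\{k_i\}$ be a maximal subset of $K$ with mutual distances at least $5\rho$. Since $5\rho\ge\eta$, it has at most $N_0$ elements. Maximality and (7) give the last claim. ∎

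**Lemma 5.** *If $k\in K$, $v\in\partial W$ and $k+\rho v\in\overline U$, then $\operatorname{dist}(k+v,\Sigma)\le C\eta$.*

*Proof.* By (2), $k+\rho v\in\overline\Omega$. So (∗) provides $(x,t)\in Z$, with $x$ good, such that
$$y:=\zeta(x,t)=k+\rho v+O(\eta).$$
By (2) and Lemma 1, $y\in\Omega$ and $t=u(y)\ge1-\rho-C\eta$.

For small $\eta$, the distance $|y-k|=\rho|v|+O(\eta)$ lies strictly between $2N_0\eta$ and $5\rho$. By (7), $y\notin K$, that is, $t<1-\eta$. Thus $s=1-\eta-t$ satisfies $0<s\le\rho+C\eta$.

Since $x$ is good, the point
$$k'=\zeta(x,1-\eta)=y-s\,\nu_\theta(x)$$
lies in $K$. It satisfies $|k'-k|\le4\rho+C\eta<5\rho$, so $k'=k+O(\eta)$ by (7). Therefore
$$s\,\nu_\theta(x)=y-k'=\rho v+O(\eta).$$
Apply $G$. Since $G(\nu_\theta(x))=G(v)=1$, we get $s=\rho+O(\eta)$, and hence $\nu_\theta(x)=v+O(\eta)$. We conclude that
$$x=k'+(1-\eta)\nu_\theta(x)=k+v+O(\eta).\qquad∎$$

## 6. Proof of the theorem

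Let $k_1,\dots,k_N$ be the points from Lemma 4.

**(a) Heights.** Fix $i$ and put $\beta=k_i\cdot e>0$. As $v$ ranges over $\partial W$, its height $v\cdot e$ ranges over $[-1-a,\,1-a]$. Since $\Sigma\subset\overline U$, Lemma 5 shows that for $v\in\partial W$,
$$\beta+\rho\,v\cdot e\ge0\quad\Longrightarrow\quad\beta+v\cdot e\ge-C\eta .$$

* If $\beta\ge(1+a)\rho$, take $v\cdot e=-1-a$. This gives $\beta\ge1+a-C\eta$. Put $o_i=k_i+(1+a-\beta)_+\,e$.
* If $\beta<(1+a)\rho$, take $v\cdot e=-\beta/\rho$. This gives $(\rho^{-1}-1)\beta\le C\eta$, so $\beta\le C\eta$. Put $o_i=k_i-\beta e$.

In both cases (a) holds and $o_i=k_i+O(\eta)$. By (2), $o_i\in\overline\Omega$. The set $S_i=S_1(o_i)$ is a whole sphere in the first case and a cap in the second.

**(b) Hausdorff distance.** Let $o_i+v\in S_i$, with $v\in\partial W$. Then $k_i+\rho v\in\overline U$. Indeed, for a sphere this holds for every $v\in\partial W$, and for a cap we have $v\cdot e\ge0$. By Lemma 5, $\operatorname{dist}(o_i+v,\Sigma)\le C\eta$.

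Conversely, let $z\in\Sigma$. By (∗) there is a good point $x=z+O(\eta)$. The point $\zeta(x,1-\eta)\in K$ is within $C\eta$ of some $o_i$, so
$$z=o_i+v+O(\eta),\qquad v=\nu_\theta(x)\in\partial W.$$
If $S_i$ is a sphere, then $o_i+v\in S_i$. If $S_i$ is a cap, then $z\cdot e\ge0$ gives $v\cdot e\ge-C\eta$. Since $\partial W$ crosses $\partial U$ transversally, $v$ is then within $C\eta$ of $\partial W\cap\overline U$. In both cases $\operatorname{dist}(z,S_i)\le C\eta$.

**(c) Separation.** Let $i\ne j$, and write $o_j-o_i=dw$ with $|w|=1$ and $d\ge5\rho-C\eta\ge4\rho$. Let $\omega$ be any unit vector such that $o_i-ae+\omega\in S_i$.

By the first part of (b), this point is within $C\eta$ of $\Sigma$. But $\Sigma$ misses the ball $k_j+(1-\eta)W$, which contains $B_{1-C\eta}(o_j-ae)$. Hence $|\omega-dw|\ge1-C\eta$. Squaring and dividing by $d$, we obtain
$$d\ge2\,\omega\cdot w-C\eta .$$

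If one of the two sets is a whole sphere, label it $S_i$ and take $\omega=w$. If both are caps, then $w$ is horizontal, and $\omega=w$ is still admissible when $a\le0$. In these cases $d\ge2-C\eta$.

If both are caps and $a>0$, take $\omega=\sin\theta\,w+ae$. This gives $d\ge2\sin\theta-C\eta$, so $G(o_i-o_j)=d/\sin\theta\ge2-C\eta$.

**Conclusion.** If $\varepsilon>0$, take $\eta=\varepsilon^{1/(2n+1)}$. If $\varepsilon=0$, every small $\eta>0$ is allowed. In that case let $\eta\to0$ along a sequence for which $N$ and the type of each $S_i$ are constant and each $o_i$ converges in the compact set $\overline\Omega$. Then (a)–(c) pass to the limit.

Finally, dilate back by $R$. Since $c\le R\le C$ by Section 3, the theorem follows. ∎

**Remark.** The proof allows $\partial\Sigma=\emptyset$. In that case $\overline\Omega\subset U$, so every $S_i$ is a whole sphere. Hence the exponent $1/(2n+1)$ also holds for the distance estimate in the closed setting of [JN], with balls that overlap by at most $C\eta$.
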